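# Strings of vectors and perfect elements in the modular lattice $D^{2,2,2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the modular lattice $D^{2,2,2}$, freely generated by three two-element chains, Stekolshchik constructed distributive sublattices $H^+(n)$ of perfect elements. He proved that their union is a distributive lattice modulo linear equivalence, and he found its Hasse diagram. We give a short self-contained proof of this theorem, for the same elements and over any field. The value of an admissible element is the set of vectors occurring at a given place of a *string*, and undoing the Coxeter functor makes a string one step longer. The values of the perfect elements then follow by a single induction. They identify the union with the lattice of quadruples of non-negative integers $(n;h_1,h_2,h_3)$ such that $2n-1\le h_i\le 2n+2$.

*Mathematics Subject Classification:* 16G20, 06C05.

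# Chapter 1. Introduction

> *… it is an error to believe that rigor in the proof is the enemy of simplicity.*
> D. Hilbert [Hi02]

## 1.1. The lattice $D^{2,2,2}$, representations, perfect elements

We write $a+b$ for the sum and $ab$ for the intersection in a lattice. Let $D^{2,2,2}$ be the modular lattice freely generated by the chains $x_i\subseteq y_i$, $i=1,2,3$, with a zero $0$ and a unity $I$ adjoined. Indices of the chains are read modulo $3$. When the letters $i,j,k$ occur together, they denote distinct residues.

A *representation* $\rho$ is a finite-dimensional space $W$ over a field $K$ with subspaces $X_i\subseteq Y_i$. It assigns a subspace $\rho(a)\subseteq W$ to every $a\in D^{2,2,2}$, with $\rho(x_i)=X_i$, $\rho(y_i)=Y_i$, $\rho(0)=0$ and $\rho(I)=W$.

An element $a$ is *perfect* if $\rho(a)\in\{0,W\}$ whenever $\rho$ is indecomposable. We write $a\equiv b \bmod\theta$ (*linear equivalence*) if $a$ and $b$ have the same value in every indecomposable representation. It makes no difference below whether $K$ is fixed or runs over all fields.

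## 1.2. Admissible and cumulative polynomials

Put
$$E^{ij}_0=y_i,\qquad E^{ij}_{m+1}=y_i\,(x_k+E^{jk}_m). \tag{1.1}$$

An *admissible sequence* of length $n$ is a word $\alpha=i_n\dots i_1$ in the letters $1,2,3$ with no two equal neighbours. It *starts* at $i_1$ and *ends* at $i=i_n$. Suppose that $p$ of the differences $i_{m+1}-i_m$ equal $1$ modulo $3$, and that the other $q$ equal $2$. With $j=i+1$ and $k=i+2$, the *admissible elements* are
$$
e_\alpha=E^{ij}_pE^{ik}_q,\qquad f_\alpha=u\,e_\alpha,\qquad
u=\begin{cases}
x_i & p,q\text{ even},\\
y_i(x_j+x_k) & p,q\text{ odd},\\
y_iy_j & p\text{ odd},\ q\text{ even},\\
y_iy_k & p\text{ even},\ q\text{ odd}.
\end{cases} \tag{1.2}
$$
They are equal, in $D^{2,2,2}$ itself, to the elements $e_\alpha,f_\alpha$ listed in fourteen classes in [St04, Table 2.3]. Appendix A gives the dictionary.

*Examples.*
$$
\begin{aligned}
&e_1=y_1, && e_{21}=y_2(x_1+y_3), && e_{121}=y_1(x_3+y_2)(x_2+y_3),\\
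&f_1=x_1, && f_{21}=y_2y_3, && f_{121}=y_1(x_2+x_3).
\end{aligned}
$$

For $n\ge1$, the *cumulative polynomials* are
$$x_i(n)=\sum f_\alpha,\qquad y_i(n)=\sum e_\alpha,$$
where $\alpha$ runs over the admissible sequences of length $n$ starting at $i$. Clearly $x_i(n)\subseteq y_i(n)$. We also put $x_i(0)=0$.

## 1.3. The sublattices $H^+(n)$ and their union

For $n\ge0$, let $H^+(n)$ be the sublattice generated by the elements
$$
\begin{aligned}
a_i(n)&=x_j(n)+x_k(n)+y_j(n+1)+y_k(n+1),\\
b_i(n)&=a_i(n)+x_i(n+1),\\
c_i(n)&=a_i(n)+y_i(n+1),\qquad i=1,2,3.
\end{aligned}
$$
Its largest element is $I_n=a_i(n)+a_j(n)$. The *lower cube* $U_n$ consists of the products $v_1v_2v_3$ with $v_i\in\{a_i(n),b_i(n)\}$. The *upper cube* $V_n$ consists of those with $v_i\in\{c_i(n),I_n\}$.

**Theorem 1.1** (Stekolshchik [St04, Ch. 3]).

1) *Every element of $H^+(n)$ is perfect.*

2) *The sublattice $H^+(n)$ of $D^{2,2,2}$ is a direct product of three chains, and hence distributive. It has $27$ elements for $n=0$ and $64$ elements for $n\ge1$.*

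3) *Modulo $\theta$, all these elements remain distinct, and $H^+=\bigcup_{n\ge0}H^+(n)$ is a distributive lattice.*

4) *The Hasse diagram of $H^+ \bmod\theta$ consists of the diagrams of the $H^+(n)$ and, for each $n$, exactly $8$ further edges. These join $U_n$ to $V_{n+1}$, and $U_n\cup V_{n+1}$ is a $16$-element Boolean algebra $\bmod\,\theta$.*

## 1.4. Bibliographic notes

Perfect elements, admissible elements and the elementary maps $\varphi_i$ were introduced by Gelfand and Ponomarev [GP74] for the free modular lattices $D^r$. The plan of carrying perfect elements along the Coxeter functor is also theirs. Whether their list is complete was studied by Dlab and Ringel [DR80] and by Cylke [Cyl82]. Herrmann [H82] obtained the perfect elements of $D^4$ from lattice endomorphisms; see also [St06], [St07].

Theorem 1.1 is taken from [St04], which is the closest earlier work. So are the atomic elements, the interchangeable $a$- and $A$-forms, and the multiplicative and additive forms of elements of $H^+(n)$. Describing perfect elements by sets of indecomposable representations is not new either. Ponomarev did this for Dynkin diagrams, using hereditary subsets of the Auslander–Reiten quiver. Cylke constructed perfect elements for posets of finite growth by poset differentiation. We know these two works only through the account in [St04, §1.3].

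The facts in §3.2 are special cases of the theory of Coxeter functors [BGP73] and of the defect [GP70], [DR76]. We include their short proofs. Studying subspaces through iterated linear relations is an old device, used for instance in [GP70], and our strings are an instance of it.

## 1.5. Outline of this work

The proof rests on two statements.

Proposition 2.3 says that a string in $\Phi^+\rho$ is the same thing as a string in $\rho$ with one more step. It replaces the joint maps and the $\varphi_i$-homomorphic polynomials of [St04], as well as the class-by-class verification in its Appendix B.

Proposition 3.5 gives the value of every element of $H^+$ in every indecomposable representation. After it, Theorem 1.1 is a statement about quadruples of integers. We need neither the inclusion theorem of [St04], nor Jónsson's distributivity criterion, nor tables of characteristic functions, nor the lemma on gluing two cubes. No result of the cited papers is assumed.

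The paper [St04] also treats $D^4$ and a third family $g_{\alpha0}$ of admissible elements. Theorem 1.1 involves neither, and we do not rederive their tables. A closed formula for the third family comes out as a by-product in Remark 3.7.

# Chapter 2. Elementary maps, strings and admissible polynomials

## 2.1. Basic properties of atomic elements

The *atomic elements* are defined by $a^{ij}_0=A^{ij}_0=I$ and
$$a^{ij}_{m+1}=x_i+y_ja^{jk}_m,\qquad A^{ij}_{m+1}=y_i+x_jA^{ki}_m .$$
By induction, both sequences decrease with $m$, and $x_i+x_j\subseteq a^{ij}_m$, $y_i\subseteq A^{ij}_m$.

The modular law gives two mutually dual rules:
$$
\begin{aligned}
c(a+bd)&=c(ad+b)&&\text{if }c\subseteq d,\\
c+a(b+d)&=c+b(a+d)&&\text{if }d\subseteq c.
\end{aligned} \tag{2.1}
$$
Indeed, both sides of the first rule equal $c(ad+bd)$.

**Lemma 2.1.** *The following relations hold in $D^{2,2,2}$.*

1) $E^{ij}_m=y_ia^{ik}_ra^{kj}_s=y_iA^{ki}_rA^{jk}_s$, *where* $r=\lfloor m/2\rfloor$, $s=\lceil m/2\rceil$.

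2) $uE^{ij}_{2r}=ua^{kj}_r=uA^{jk}_r$ *for* $u=x_i$ *and for* $u=y_iy_k$.

3) $uE^{ij}_{2r+1}=ua^{ik}_r=uA^{ki}_r$ *for* $u=y_iy_j$ *and for* $u=y_i(x_j+x_k)$.

*Proof.* 1) The case $m=0$ is clear. Passing to $m+1$ replaces $(r,s)$ by $(s,r+1)$. Since $x_k$ lies in $a^{ik}_s$ and in $A^{ki}_s$, induction and the modular law give
$$
\begin{aligned}
E^{ij}_{m+1}&=y_i(x_k+y_ja^{ji}_ra^{ik}_s)=y_ia^{ik}_s(x_k+y_ja^{ji}_r)=y_ia^{ik}_sa^{kj}_{r+1},\\
E^{ij}_{m+1}&=y_i(x_k+y_jA^{ij}_rA^{ki}_s)=y_iA^{ki}_s(x_k+y_jA^{ij}_r)=y_iA^{ki}_sA^{jk}_{r+1}.
\end{aligned}
$$
The last equality is (2.1) with $y_i\subseteq A^{ij}_r$.

2) After intersecting with $u$, one atomic factor in heading 1) is redundant, because
$$
\begin{aligned}
ua^{kj}_r&\subseteq x_i+y_ka^{kj}_r=a^{ik}_{r+1}\subseteq a^{ik}_r,\\
uA^{jk}_r&\subseteq y_k+x_iA^{jk}_r=A^{ki}_{r+1}\subseteq A^{ki}_r .
\end{aligned}
$$

3) The same happens here, by the modular law and the second rule in (2.1):
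$$
\begin{aligned}
ua^{ik}_r&\subseteq x_k+x_j+y_jy_ia^{ik}_r=x_k+y_j(x_j+y_ia^{ik}_r)=a^{kj}_{r+2}\subseteq a^{kj}_{r+1},\\
uA^{ki}_r&\subseteq y_j+y_i(x_k+x_jA^{ki}_r)=y_j+x_k(y_i+x_jA^{ki}_r)=A^{jk}_{r+2}\subseteq A^{jk}_{r+1}.\qquad\square
\end{aligned}
$$

In the notation of (1.2), put $p'=\lfloor p/2\rfloor$ and $q'=\lfloor q/2\rfloor$. Headings 2) and 3) give
$$
f_\alpha=\begin{cases}
x_iA^{jk}_{p'}A^{kj}_{q'} & p,q\text{ even},\\[2pt]
y_i(x_j+x_k)A^{ki}_{p'}A^{ji}_{q'}=y_i\bigl(x_jA^{ki}_{p'}+x_kA^{ji}_{q'}\bigr) & p,q\text{ odd},\\[2pt]
y_iy_ja^{ik}_{p'}a^{jk}_{q'} & p\text{ odd},\ q\text{ even},\\[2pt]
y_iy_ka^{kj}_{p'}a^{ij}_{q'} & p\text{ even},\ q\text{ odd}.
\end{cases} \tag{2.2}
$$
The equality in the second line is the modular law, applied with $x_k\subseteq A^{ki}_{p'}$ and then with $x_j\subseteq A^{ji}_{q'}$.

## 2.2. Strings

Let $[L,R]$ be an interval of integers. A *string* on $[L,R]$ in a representation $\rho$ is a sequence of vectors $v_L,\dots,v_R$ such that
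$$v_s\in Y_s\quad(L\le s\le R),\qquad v_s-v_{s+1}\in X_{s+2}\quad(L\le s<R).$$
Call the places $L,L+2,L+4,\dots$ *marked*. A string is *special* in the following cases:

- $R-L$ is odd, and $v_s=v_{s+1}$ at every marked place $s$;
- $R-L$ is even, $v_s\in X_s$ at every marked place, and $v_s=v_{s-1}+v_{s+1}$ at every unmarked place.

Both notions are unchanged if we reverse the interval and transpose the indices of the chains accordingly.

**Proposition 2.2.** *Let $\alpha,i,p,q$ be as in (1.2). Then $\rho(e_\alpha)$ is the set of entries $v_i$ of strings on $[i-q,\,i+p]$, and $\rho(f_\alpha)$ is the set of entries $v_i$ of special strings on this interval.*

*Proof.* By (1.1) and induction, a vector at the place $i$ can be continued $p$ steps to the right exactly when it lies in $\rho(E^{ij}_p)$. By symmetry, it can be continued $q$ steps to the left exactly when it lies in $\rho(E^{ik}_q)$. The two continuations are independent. This proves the claim for $e_\alpha$.

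*Special strings, $p+q$ even.* Such a string amounts to a choice of vectors $v_s\in X_s$ at the marked places with $v_s+v_{s+2}\in Y_{s+1}$. A vector of $X_i$ can be followed by $m$ further such vectors exactly when it lies in $\rho(A^{jk}_m)$. This follows by induction from $A^{jk}_{m+1}=y_j+x_kA^{ij}_m$.

If $p,q$ are even, the place $i$ is marked, and we obtain the first line of (2.2). If $p,q$ are odd, then $v_i$ is any vector of $Y_i$ of the form $v_{i+1}+v_{i-1}$ with $v_{i+1}\in\rho(x_jA^{ki}_{p'})$ and $v_{i-1}\in\rho(x_kA^{ji}_{q'})$. This is the second line.

*Special strings, $p+q$ odd.* Such a string amounts to a choice of vectors $v_s\in Y_sY_{s+1}$ at the marked places with $v_s-v_{s+2}\in X_s$. A vector of $Y_iY_j$ can be followed by $m$ further such vectors exactly when it lies in $\rho(a^{ik}_m)$. This follows by induction from $a^{ik}_{m+1}=x_i+y_ka^{kj}_m$, since the condition $v_{i+2}\in Y_i$ is automatic.

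By symmetry, the vector can be preceded by $m$ such vectors exactly when it lies in $\rho(a^{jk}_m)$. This gives the third line of (2.2), and the fourth is its mirror image. $\square$

## 2.3. Action of the Coxeter functor $\Phi^+$ on strings

The representation $\Phi^+\rho$ and the *elementary maps* $\varphi_i\colon W'\to W$ are defined by
$$
\begin{gathered}
W'=\{(\eta_1,\eta_2,\eta_3)\in Y_1\oplus Y_2\oplus Y_3\mid \eta_1+\eta_2+\eta_3=0\},\\
\varphi_i(\eta_1,\eta_2,\eta_3)=\eta_i,\qquad X'_i=\ker\varphi_i,\qquad Y'_i=\varphi_i^{-1}(X_i).
\end{gathered}
$$
Thus $\varphi_1+\varphi_2+\varphi_3=0$. In particular, a vector of $W'$ is determined by any two of its coordinates, that is, $X'_jX'_k=0$.

**Proposition 2.3.** *The relations*
$$\varphi_{s+1}w_s=(-1)^sv_{s+1},\qquad \varphi_{s+2}w_s=(-1)^{s+1}v_{s+2}\qquad(L\le s\le R) \tag{2.3}$$
*define a bijection between the strings $w$ on $[L,R]$ in $\Phi^+\rho$ and the strings $v$ on $[L+1,R+2]$ in $\rho$. The string $w$ is special if and only if $v$ is special.*

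*Proof.* Under (2.3), the third coordinate of $w_s$ is
$$\varphi_sw_s=(-1)^s(v_{s+2}-v_{s+1}). \tag{2.4}$$
So a single vector $w_s\in Y'_s$ is the same thing as a string $(v_{s+1},v_{s+2})$ with one step. The condition $w_s-w_{s+1}\in X'_{s+2}$ reads $\varphi_{s+2}w_s=\varphi_{s+2}w_{s+1}$. It says that $w_s$ and $w_{s+1}$ prescribe the same vector $v_{s+2}$. This proves the first assertion.

*Case $R-L$ even.* By (2.4), $w_s\in X'_s$ if and only if $v_{s+1}=v_{s+2}$. Hence $v$ is special if and only if $w_s\in X'_s$ at all marked places.

The remaining condition on $w$ then holds automatically. Indeed, at an unmarked place $s$ we have $w_s-w_{s-1}\in X'_{s+1}$ and $w_s-w_{s+1}\in X'_{s-1}$, so
$$w_s-w_{s-1}-w_{s+1}\in X'_{s+1}X'_{s-1}=0 .$$

*Case $R-L$ odd.* The vectors $w_s$ and $w_{s+1}$ have the same image under $\varphi_{s+2}$. So they are equal if and only if they have the same image under $\varphi_{s+1}$. By (2.3) and (2.4), this means $v_{s+2}=v_{s+1}+v_{s+3}$.

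The remaining condition on $v$ then holds automatically:
$$v_{s+1}=v_{s+2}-v_{s+3}\in X_{s+1},\qquad v_{s+3}=v_{s+2}-v_{s+1}\in X_{s+3}.\qquad\square$$

## 2.4. The theorem on admissible elements

**Theorem 2.4** (cf. [St04, Th. 2.12.1]). *Let $\alpha$ end at $i$, and let $l\ne i$. For every representation $\rho$,*
$$\varphi_l\,\Phi^+\rho(e_\alpha)=\rho(e_{l\alpha}),\qquad \varphi_l\,\Phi^+\rho(f_\alpha)=\rho(f_{l\alpha}).$$

*Proof.* Let $w$ run over the strings, or the special strings, on $[i-q,i+p]$ in $\Phi^+\rho$. By Proposition 2.3, $v$ runs over those on $[i-q+1,i+p+2]$ in $\rho$.

The entry $v_{i+1}=\pm\varphi_{i+1}w_i$ has $p+1$ places to its right and $q$ to its left. The entry $v_{i+2}=\pm\varphi_{i+2}w_i$ has $p$ places to its right and $q+1$ to its left. These are the parameters of $l\alpha$ for $l=i+1$ and $l=i+2$ respectively. Now apply Proposition 2.2. $\square$

For a subspace $B\subseteq W'$, put $\varphi B=\varphi_1B+\varphi_2B+\varphi_3B$. This operation preserves sums. Any one of its three summands may be omitted, since $\varphi_1+\varphi_2+\varphi_3=0$. For each $\alpha$, omit the summand indexed by the end of $\alpha$, and then sum over $\alpha$. We get
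$$\rho(x_i(n+1))=\varphi\,\Phi^+\rho(x_i(n)),\qquad \rho(y_i(n+1))=\varphi\,\Phi^+\rho(y_i(n))\qquad(n\ge1). \tag{2.5}$$

# Chapter 3. Perfect polynomials

## 3.1. The multiplicative and additive forms

For $n\ge0$ and $2n-1\le h\le2n+2$, define $t_i(n,h)$ and $d_i(n,h)=a_i(n)+t_i(n,h)$ by the table

| $h$ | $2n+2$ | $2n+1$ | $2n$ | $2n-1$ |
|---|---|---|---|---|
| $t_i(n,h)$ | $0$ | $x_i(n+1)$ | $y_i(n+1)$ | $x_i(n)+y_i(n+1)$ |
| $d_i(n,h)$ | $a_i(n)$ | $b_i(n)$ | $c_i(n)$ | $I_n$ |

Both rows increase from left to right. For $n=0$, the columns $h=0$ and $h=-1$ coincide. Note also that
$$a_i(n)=t_j(n,2n-1)+t_k(n,2n-1). \tag{3.1}$$

For $\mathbf h=(h_1,h_2,h_3)$, put
$$d(n;\mathbf h)=d_1(n,h_1)\,d_2(n,h_2)\,d_3(n,h_3). \tag{3.2}$$
By (3.1), $t_i(n,h_i)\subseteq a_j(n)a_k(n)$. Three applications of the modular law therefore give
$$d(n;\mathbf h)=a_1(n)a_2(n)a_3(n)+t_1(n,h_1)+t_2(n,h_2)+t_3(n,h_3). \tag{3.3}$$

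Below, maxima and minima of tuples are taken coordinatewise.

**Proposition 3.1.** *In $D^{2,2,2}$ we have*
$$
\begin{aligned}
d(n;\mathbf h)\,d(n;\mathbf h')&=d(n;\max(\mathbf h,\mathbf h')),\\
d(n;\mathbf h)+d(n;\mathbf h')&=d(n;\min(\mathbf h,\mathbf h')).
\end{aligned}
$$
*The lattice $H^+(n)$ consists of the elements $d(n;\mathbf h)$ with $\max(0,2n-1)\le h_i\le2n+2$.*

*Proof.* The first relation follows from (3.2) and the second from (3.3). So the elements $d(n;\mathbf h)$ form a sublattice of $H^+(n)$. It contains each generator $d_i(n,h_i)$, as we see by taking $h_j=h_k=2n-1$. $\square$

## 3.2. Types of indecomposable representations

Call $\rho$ *full* if $Y_j+Y_k=W$ for all $j\ne k$, and *separated* if $X_jX_k=0$ for all $j\ne k$. The *defect* of $\rho$ is
$$\partial\rho=\sum_i(\dim X_i+\dim Y_i)-3\dim W .$$

**Lemma 3.2.**

1) *If $\rho$ is indecomposable and $Y_j+Y_k\ne W$, then $\dim W=1$.*

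2) *An indecomposable representation of negative defect is separated.*

*Proof.* 1) Take a hyperplane $H\supseteq Y_j+Y_k$. Choose $v\notin H$ in the smallest member of the chain $X_i\subseteq Y_i\subseteq W$ that is not contained in $H$. Each of the six subspaces either lies in $H$ or contains $v$. So $W=H\oplus Kv$ is a decomposition of $\rho$, whence $H=0$.

2) Suppose $X_jX_k\ne0$. Apply heading 1) to the dual representation, formed by the annihilators $Y_i^\perp\subseteq X_i^\perp$ in $W^*$. We get $\dim W=1$. Then $X_j=X_k=W$, so $\partial\rho\ge4-3>0$. $\square$

Thus there are exactly seven indecomposable representations that are not full. All have $W=K$ and $\Phi^+\rho=0$. They are:

- $\rho_I$, in which all six subspaces are zero;
- $\rho_{y_i}$, in which only $Y_i$ is non-zero;
- $\rho_{x_i}$, in which only $X_i$ and $Y_i$ are non-zero.

Their defects are $-3$, $-2$ and $-1$ respectively.

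If $\rho$ is full, then $Y_i\subseteq Y_j+Y_k$, and hence
$$\varphi_iW'=Y_i,\qquad \varphi_iY'_i=X_i,\qquad \varphi W'=W. \tag{3.4}$$

**Lemma 3.3.** *The functor $\Phi^+$ induces a bijection from the isomorphism classes of full representations to those of separated representations. This bijection and its inverse preserve indecomposability and the defect.*

*Proof.* We saw in §2.3 that $\Phi^+\rho$ is separated. Let $\sigma=(\bar W;\bar X_i\subseteq\bar Y_i)$ be any separated representation. Let $W$ be the cokernel of the diagonal map
$$\Delta\colon\bar W\longrightarrow\bigoplus_i\bar W/\bar X_i ,$$
and let $X_i\subseteq Y_i$ be the images in $W$ of $\bar Y_i/\bar X_i\subseteq\bar W/\bar X_i$. Call this representation $\Phi^-\sigma$.

Since $\sigma$ is separated, $\Delta$ is injective and its image meets each summand trivially. So $Y_i\cong\bar W/\bar X_i$, $W'\cong\bar W$, and $\varphi_i$ becomes the quotient map. Hence $\Phi^+\Phi^-\sigma\cong\sigma$. As $\varphi_i$ maps onto $Y_i$, we have $Y_i\subseteq Y_j+Y_k$. The $Y_i$ span $W$, so $\Phi^-\sigma$ is full.

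Conversely, let $\rho$ be full. By (3.4), $W'/X'_i\cong Y_i$, $Y'_i/X'_i\cong X_i$ and $(\bigoplus Y_i)/W'\cong W$. This says that $\Phi^-\Phi^+\rho\cong\rho$. The same isomorphisms give
$$\partial\Phi^+\rho=3\dim W'-2\sum\dim Y_i+\sum\dim X_i=\partial\rho .$$

Finally, both functors preserve direct sums, and both classes are closed under direct summands. So indecomposables correspond to indecomposables. $\square$

Apply $\Phi^+$ repeatedly to an indecomposable $\rho$. By Lemma 3.3, either all the representations obtained are full and indecomposable, or we reach one of the seven. In the first case we say that $\rho$ has *type* $\infty$. In the second case, its *type* is
$$(*,m),\quad(i,2m),\quad(i,2m+1)\qquad\text{if}\qquad(\Phi^+)^m\rho\cong\rho_I,\quad\rho_{y_i},\quad\rho_{x_i},$$
respectively.

**Corollary 3.4.** *Over every field, all the types $(*,m)$ and $(i,l)$ with $m,l\ge0$ occur.*

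*Proof.* By Lemmas 3.2 and 3.3, every indecomposable of negative defect is the image under $\Phi^+$ of an indecomposable of the same defect. Start from the seven representations and iterate. $\square$

## 3.3. The perfectness and the values of $d(n;\mathbf h)$

**Proposition 3.5.** *Let $\rho$ be indecomposable, $n\ge0$ and $2n-1\le h_i\le2n+2$. Then*
$$
\rho(d(n;\mathbf h))=\begin{cases}
0 & \text{if $\rho$ has type $(*,m)$ with $m\le n$},\\
0 & \text{if $\rho$ has type $(i,l)$ with $l<h_i$},\\
W & \text{otherwise}.
\end{cases}
$$

*Proof.* We use induction on $n$.

*Case 1: $\rho$ is not full.* Here $\Phi^+\rho=0$. By (2.5), $\rho$ vanishes on $x_i(m)$ and $y_i(m)$ for $m\ge2$. Hence, for each $i$,
$$\rho(t_i(n,h))=Y_i,\quad X_i,\quad 0\qquad\text{for}\qquad h\le0,\quad h=1,\quad h\ge2,$$
respectively. Choose $i$ so that $Y_j=Y_k=0$. Then $\rho(a_i(n))=0$, and (3.3) gives $\rho(d(n;\mathbf h))=\rho(t_i(n,h_i))$.

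This subspace of $W=K$ is always zero for $\rho_I$. For $\rho_{y_i}$ it is zero exactly when $h_i>0$, and for $\rho_{x_i}$ exactly when $h_i>1$. This is the assertion.

*Case 2: $\rho$ is full and $n=0$.* Here $\rho(a_i(0))=Y_j+Y_k=W$ for all $i$, so the value is $W$. The type of $\rho$ is $\infty$, or $(*,m)$ with $m\ge1$, or $(i,l)$ with $l\ge2\ge h_i$. So the formula also gives $W$.

*Case 3: $\rho$ is full and $n\ge1$.* We claim that
$$\rho(t_i(n,h))=\varphi\,\Phi^+\rho(t_i(n-1,h-2)).$$
This follows from (2.5), except when $n=h=1$. In that case the left side is $X_i+\varphi Y'_i$ and the right side is $\varphi Y'_i$. These are equal by (3.4).

Taking sums and using (3.1), we get
$$\rho(d_i(n,h))=\varphi\,\Phi^+\rho(d_i(n-1,h-2)).$$
The representation $\Phi^+\rho$ is indecomposable. By induction, its value on the element $d_i(n-1,h-2)$ of $H^+(n-1)$ is $0$ or $W'$. Moreover, $\varphi\,0=0$ and $\varphi W'=W$.

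So by (3.2), $\rho(d(n;\mathbf h))$ is $0$ or $W$ according as
$$\Phi^+\rho\bigl(d(n-1;\,h_1-2,\,h_2-2,\,h_3-2)\bigr)$$
is $0$ or $W'$. The functor $\Phi^+$ changes the types $(*,m)$, $(i,l)$, $\infty$ into $(*,m-1)$, $(i,l-2)$, $\infty$. The assertion for $n$ therefore follows from the assertion for $n-1$. $\square$

## 3.4. The theorem on perfect elements

*Proof of Theorem 1.1.* Put
$$\Lambda=\{(n;h_1,h_2,h_3)\in\mathbb Z_{\ge0}^4\mid 2n-1\le h_i\le2n+2\}.$$
Both bounds increase with $n$, so $\Lambda$ is closed under $\max$ and $\min$. It is thus a sublattice of the distributive lattice $\mathbb Z^4$. By Proposition 3.1, $H^+=\{d(\lambda)\mid\lambda\in\Lambda\}$.

*Heading 1)* is contained in Proposition 3.5.

*Headings 2) and 3).* For $\lambda=(n;\mathbf h)\in\Lambda$, the set of types on which $d(\lambda)$ vanishes is
$$Z(\lambda)=\{(*,m)\mid 0\le m\le n\}\ \cup\ \{(i,l)\mid i=1,2,3,\ 0\le l<h_i\}.$$
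This set determines $\lambda$, and all these types occur by Corollary 3.4. So the elements $d(\lambda)$ are pairwise distinct, even $\bmod\,\theta$. By Proposition 3.1, $H^+(n)$ is then a product of three chains. These have $3$ elements each if $n=0$, and $4$ elements each if $n\ge1$.

In an indecomposable representation, a sum of two perfect elements vanishes when both do, and their intersection vanishes when at least one does. Otherwise the value is $W$. Since
$$Z(\lambda)\cap Z(\mu)=Z(\min(\lambda,\mu)),\qquad Z(\lambda)\cup Z(\mu)=Z(\max(\lambda,\mu)),$$
we obtain, for all $\lambda,\mu\in\Lambda$,
$$d(\lambda)+d(\mu)\equiv d(\min(\lambda,\mu)),\qquad d(\lambda)\,d(\mu)\equiv d(\max(\lambda,\mu))\qquad\bmod\theta .$$
Thus $H^+\bmod\theta$ is a lattice anti-isomorphic to $\Lambda$. In particular, it is distributive.

*Heading 4).* Let $\lambda=(n;\mathbf h)<\mu=(n';\mathbf h')$ in $\Lambda$. We show that some coordinate of $\lambda$ can be raised by $1$ without leaving $\Lambda$ or exceeding $\mu$.

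If $h_i<\min(h'_i,2n+2)$ for some $i$, raise $h_i$. Otherwise $h_i=\min(h'_i,2n+2)$ for all $i$. Since $\lambda\ne\mu$, this forces $n'>n$. Then $h'_i\ge2n+1$, so $h_i\ge2n+1$ for all $i$, and we may raise $n$.

Hence the edges of the Hasse diagram of $\Lambda$ are exactly the unit steps. Those that keep $n$ fixed are the edges of $H^+(n)$. A step from $(n;\mathbf h)$ to $(n+1;\mathbf h)$ exists exactly when $\mathbf h\in\{2n+1,2n+2\}^3$. By the table in §3.1, these $8$ steps are the following inclusions $\bmod\,\theta$ between $V_{n+1}$ and $U_n$:
$$
\begin{aligned}
I_{n+1}&\subset b_1(n)b_2(n)b_3(n),\\
c_i(n+1)&\subset a_i(n)b_j(n)b_k(n),\\
c_i(n+1)c_j(n+1)&\subset a_i(n)a_j(n)b_k(n),\\
c_1(n+1)c_2(n+1)c_3(n+1)&\subset a_1(n)a_2(n)a_3(n).
\end{aligned}
$$
Finally, $U_n\cup V_{n+1}$ corresponds to
$$C_n=\{n,n+1\}\times\{2n+1,2n+2\}^3,$$
which is a $16$-element Boolean sublattice of $\Lambda$. $\square$

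**Remark 3.6.** Every element of $C_n$ is smaller than every element of $C_{n+1}$. So the cubes $U_n\cup V_{n+1}$ form a sublattice of $H^+\bmod\theta$ that is a descending stack of $16$-element Boolean algebras. The lattice $B^+\subseteq D^4$ of [GP74] is such a stack. This recovers the embedding of $B^+$ into $H^+\bmod\theta$ observed in [St04].

**Remark 3.7.** For $\alpha$ of length $n+1$ starting at $i$, put $\tilde g_{\alpha0}=e_\alpha\,a_i(n)$. These elements grow from the unity, in the sense that
$$\varphi_i\,\Phi^+\rho(I)=\rho(\tilde g_{i0}),\qquad \varphi_l\,\Phi^+\rho(\tilde g_{\alpha0})=\rho(\tilde g_{l\alpha0})$$
whenever $l\alpha$ is admissible.

The first relation says that $\varphi_iW'=Y_i(Y_j+Y_k)$, which is clear. For the second, we may take $\rho$ indecomposable. If $\rho$ is not full, both sides vanish by Theorem 2.4. If $\rho$ is full, Proposition 3.5 shows that $\Phi^+\rho(a_i(n))$ and $\rho(a_i(n+1))$ are either both zero or both the whole space, and Theorem 2.4 applies again.

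# Appendix A. Dictionary for the table of admissible elements

This appendix only compares notation. Write $\kappa,\pi,Q=\kappa+3\pi$ for the parameters called $k,p,q$ in [St04, Table 2.3], and write $N$ for the number of a line. The entries $e_\alpha$ and $f_\alpha$ of that line are the elements (1.2), with each of the two factors written by Lemma 2.1 in the form shown below.

| Lines $N$ | $p$ | $q$ | $u$ | form of $E^{ij}_p$ | form of $E^{ik}_q$ |
|---|---|---|---|---|---|
| 1, 3, 5 | $2Q+N-1$ | $2\kappa-1$ | $y_iy_k$ | $a$ | $A$ |
| 2, 4, 6 | $2Q+N-1$ | $2\kappa-1$ | $y_i(x_j+x_k)$ | $A$ | $a$ |
| 7 | $2\kappa$ | $2\kappa$ | $x_i$ | $A$ | $a$ |
| 8 | $2\kappa+1$ | $2\kappa+1$ | $y_i(x_j+x_k)$ | $A$ | $a$ |
| 9, 11, 13 | $2Q+N-8$ | $2\kappa$ | $y_iy_j$ | $a$ | $A$ |
| 10, 12, 14 | $2Q+N-8$ | $2\kappa$ | $x_i$ | $A$ | $a$ |

For example, Line 1 has $\alpha=(213)^{2\pi}(21)^{2\kappa}$ and $(i,j,k)=(2,3,1)$. Lemma 2.1 gives
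$$e_\alpha=y_2\,a^{21}_Qa^{13}_Q\,A^{32}_{\kappa-1}A^{13}_\kappa,\qquad f_\alpha=y_1y_2\,a^{13}_Q\,A^{32}_{\kappa-1},$$
as in [St04].

The fourteen lines cover all pairs $p\ge q$ for sequences starting at $1$. The remaining elements are obtained by permuting the indices, and (1.2) is compatible with such permutations. The identification $iji=iki$ made in [St04] interchanges two adjacent differences $1$ and $2$. So it identifies exactly the words with the same start and the same $(p,q)$, and these have the same elements (1.2). Hence the cumulative polynomials and the lattices $H^+(n)$ of this paper are those of [St04].
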